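\documentclass[11pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Countable Maximal Monotone Operators\\ and the Sum Problem for Type (FPV)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rockafellar's sum conjecture was recently disproved by means of operators which are not of type (FPV). We show that it also fails inside this class, which answers questions of Simons and of Borwein and Yao. The reason is that a maximal monotone operator can have a countable graph. In fact, every countable dense subset of a separable non-reflexive Banach space is the domain of a single-valued maximal monotone operator of type (FPV) with discrete graph. We also determine, in an arbitrary Banach space, the operators for which the conjecture is true. They are the operators of type (FPV) whose domain does not jump over the boundary of any convex body.
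\end{abstract}

\section{Introduction}

Throughout, $X\neq\{0\}$ is a real Banach space with dual $X^*$, the closed unit balls are $U_X$ and $U_{X^*}$, and $Z:=X\times X^*$. Closures, interiors, boundaries and distances refer to the norm. For $z=(x,x^*)$ and $w=(y,y^*)$ in $Z$ we write, as in \cite{VZ},
\[
c(z):=\la x,x^*\ra,\qquad z\cdot w:=\la x,y^*\ra+\la y,x^*\ra,
\]
so that $c(z-w)=c(z)-z\cdot w+c(w)$. Operators $M:X\rightrightarrows X^*$ are regarded as subsets of $Z$. To a nonempty $M\subset Z$ we attach its Fitzpatrick function $\varphi_M$ and its \emph{margin} $m_M$,
\[
\varphi_M(w):=\sup_{a\in M}\,(w\cdot a-c(a)),\qquad m_M(w):=\inf_{a\in M}c(w-a)=c(w)-\varphi_M(w).
\]
The point $w$ is \emph{monotonically related} to $M$ if $m_M(w)\ge0$. The operator $M$ is monotone if all its points have this property, and maximal monotone if, in addition, no other point has it. In the latter case $m_M\le0$ on $Z$. For a closed convex set $C\subset X$ the normal cone operator is denoted by $\partial\iota_C$.

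A maximal monotone operator $M$ is of \emph{type (FPV)}, or maximal monotone locally, if for every open convex $V\subset X$ which meets $\dom M$, each $z\in V\times X^*$ monotonically related to $M\cap(V\times X^*)$ belongs to $M$ (see \cite{FP,S98}).

Rockafellar \cite{R70} proved that in a reflexive space the sum of two maximal monotone operators $M,N$ is maximal monotone whenever
\begin{equation}\label{cq}
\dom M\cap\inte(\dom N)\neq\emptyset .
\end{equation}
Voisei and Z\u{a}linescu \cite{VZ} removed reflexivity when $M$ is strongly-representable and $N$ is either strongly-representable or everywhere defined. The conjecture that (\ref{cq}) always suffices has now been disproved by Yang \cite{Yang}; see also Bo\c{t} \cite{Bot}.

The operators of \cite[Theorem 1]{Yang} and \cite{Bot} are not of type (FPV), a property long known to be necessary for the conjecture to hold for a given $M$ and all $N$. So these examples do not decide whether type (FPV) is also sufficient. This was asked by Simons \cite[Section 41]{S98} for $N=\partial\iota_C$, and by Borwein and Yao \cite{BY} for general $N$. The answer is affirmative if $\dom N=X$ \cite{Yao}, and if $\dom M$ is convex (see \cite{V10} for normal cones and \cite{BY} in general).

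We show that the answer is negative in every non-reflexive space, already when $N$ is the normal cone of a half-space (Corollary \ref{c-fpv}). This follows from our main result, Theorem \ref{t-count}, which produces maximal monotone operators of type (FPV) consisting of countably many isolated points. For comparison, in a Hilbert space every maximal monotone graph is homeomorphic to the whole space, by Minty's theorem \cite{Minty}. Theorem \ref{t-char} then identifies the condition which has to be added to type (FPV) in order to obtain the sum theorem. It is necessary and sufficient, and it involves only the set $\dom M$.

\section{Operators with a countable graph}

In this section $X$ is separable and non-reflexive, and $D=\{d_1,d_2,\dots\}$ is dense in $X$. Non-reflexivity enters only through the following version of the sequences of James \cite{James}. Triangular arrays of this kind also underlie the examples in \cite{Gossez,BS,BBWY,Yang}.

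\begin{lemma}\label{l-james}
There exist a sequence $(e_k)\subset U_X$ and a bounded weak$^*$ null sequence $(e_n^*)\subset X^*$ such that
\begin{equation}\label{tri}
\la e_k,e_n^*\ra=1\quad\text{for }k>n,\qquad \la e_k,e_n^*\ra=0\quad\text{for }k\le n .
\end{equation}
\end{lemma}

Proof. Take $x^{**}\in X^{**}$ with $\|x^{**}\|<1$ and $\delta:=d(x^{**},X)>0$, and put $e_1:=0$. Given $e_1,\dots,e_n$, let $Y$ be the span of these vectors and of $d_1,\dots,d_n$. The restriction of $x^{**}$ to $Y^\perp$ has norm $d(x^{**},Y)\geq\delta$. Hence there is $e_n^*\in Y^\perp$ with $\|e_n^*\|\le2/\delta$ and $\la e_n^*,x^{**}\ra=1$. Helly's lemma gives $e_{n+1}\in U_X$ with $\la e_{n+1},e_i^*\ra=\la e_i^*,x^{**}\ra=1$ for $i\le n$. The sequence $(e_n^*)$ is bounded and vanishes eventually at each point of $D$, so it is weak$^*$ null.\hfill$\square$

\medskip

We fix these sequences and call a nonempty bounded set $C\subset X$ \emph{admissible} if
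\[
\limsup_{n\to\infty}\ \inf_{x\in C}\la x,e_n^*\ra\ge0 .
\]
Nonempty relatively compact sets are admissible, because $e_n^*\to0$ uniformly on them. Moreover, if $C$ is admissible and $Q\ne\emptyset$ is contained in the union of a compact set and $\{e_k\mid k\geq 1\}$, then $\conv C$, $C\cup Q$ and $C+\conv Q$ are admissible.

A \emph{block} is a nonempty set $M\subset D\times X^*$, with admissible domain, for which there are $R\ge1$ and $\kappa\in(0,1]$ such that
\begin{equation}\label{block}
M\subset RU_X\times RU_{X^*},\qquad c(a-b)\ge\kappa\quad\forall a,b\in M,\ a\neq b .
\end{equation}
We then set $H:=4R/\kappa$. The first components of two distinct points of $M$ are at distance at least $\kappa/(2R)$. So a block is single-valued, and its domain is closed and uniformly discrete.

The first assertion below is a quantitative form of the Debrunner--Flor theorem \cite{DF}, obtained by the minimax method of \cite{S98}.

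\begin{lemma}\label{l-point}
Let $M$ be a block with constants $R,\kappa,H$.

(i) For every $y\in X$ there is $y^*\in2RU_{X^*}$ with $m_M(y,y^*)\ge H^{-1}d(y,\dom M)$.

(ii) For every $y\in D\setminus\dom M$ and $T>0$ there is $v^*\in X^*$ such that $M\cup\{(y,v^*)\}$ is a block and $\inf_k\la e_k,v^*\ra\le-T$.
\end{lemma}

Proof. (i) Let $\lambda=(\lambda_a)$ be a finitely supported probability on $M$, with barycenter $(\bar u,\bar u^*)$. For $w=(y,y^*)$ one has
\[
\sum_a\lambda_ac(w-a)=\la y-\bar u,y^*-\bar u^*\ra+g,\qquad g:=\tfrac12\sum_{a,b}\lambda_a\lambda_bc(a-b).
\]
By (\ref{block}), $g\ge\frac\kappa2(1-\sum_a\lambda_a^2)\ge\frac\kappa2(1-\max_a\lambda_a)$, whence
\[
d(\bar u,\dom M)\le2R(1-\max\nolimits_a\lambda_a)\le Hg .
\]
Therefore
\[
\max_{\|y^*\|\le2R}\ \sum_a\lambda_ac(w-a)\ge R\|y-\bar u\|+g\ge H^{-1}d(y,\dom M).
\]
The sum is affine in $\lambda$, and it is affine and weak$^*$ continuous in $y^*$, which ranges over a weak$^*$ compact ball. The minimax theorem provides one $y^*$ that serves for all $\lambda$.

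(ii) Take $y^*$ from (i). Since $\dom M$ is closed, $m_M(y,y^*)>0$. Put $K:=2R+T$ and $v^*:=y^*-Ke_n^*$. Then $\la e_{n+1},v^*\ra\le-T$ and
\[
m_M(y,v^*)\ge m_M(y,y^*)+K\inf_{u\in\dom M}\la u,e_n^*\ra-K\la y,e_n^*\ra .
\]
Because $\dom M$ is admissible and $\la y,e_n^*\ra\to0$, the right-hand side is positive for a suitable $n$.\hfill$\square$

\medskip

The next proposition is the main step. A point $w$ can be adjoined to $M$ when $m_M(w)\ge0$, but two such points are in general incompatible. We show that the effect of a large family of incompatible points can be reproduced by a single monotone set.

\begin{proposition}\label{p-imit}
Let $M$ be a block, let $C\supset\dom M$ be admissible, and let $\Lambda,T>0$ and $\varepsilon\in(0,1)$. Then there is a block $M'\supset M$ with the following properties.

(i) $\inf_k\la e_k,v^*\ra\le-T$ for every $(v,v^*)\in M'\setminus M$.

(ii) For every $z=(x,x^*)\in Z$ and every $w=(y,y^*)\in C\times\Lambda U_{X^*}$ there is $b=(v,v^*)\in M'$ such that
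\[
\|v-y\|\le\varepsilon,\qquad c(z-b)\le c(z-w)-m_M(w)+\varepsilon(2+\|x^*\|).
\]
\end{proposition}

Proof. Let $R$ be as in (\ref{block}). Endow $C$ with the norm topology and $\Lambda U_{X^*}$ with the weak$^*$ topology. Then
\[
\Gamma:=\{(w,\varphi_M(w))\mid w\in C\times\Lambda U_{X^*}\}\subset C\times\Lambda U_{X^*}\times\mathbb R
\]
is separable and metrizable. Choose $w_j=(y_j,y_j^*)\in C\times\Lambda U_{X^*}$, $j\geq1$, so that every point of $\Gamma$ is the limit of a subsequence of $(w_j,\varphi_M(w_j))$. The numbers $m_j:=m_M(w_j)$ are bounded. Fix $q>0$ with
\begin{equation}\label{q}
(4R+4\Lambda+3)\,q\le\varepsilon/2,
\end{equation}
and set $L:=2\Lambda(\operatorname{diam}C+8q)+2\sup_j|m_j-\varepsilon|+8q$. Take $K\ge\Lambda+T$ with $Kq\ge L+1$. Then the numbers $s_j:=(m_j-\varepsilon)/K$ satisfy $|s_j|\le q$.

Let $I\subset\mathbb N$ be an infinite set with $\liminf_{n\in I}\inf_{x\in C}\la x,e_n^*\ra\ge0$. Select $n_1<n_2<\cdots$ in $I$ so that $I':=I\setminus\{n_j\mid j\ge1\}$ is infinite and
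\[
K\inf_{x\in C}\la x,e_{n_j}^*\ra\ge-q,\qquad K|\la y_j,e_{n_j}^*\ra|\le q\qquad\forall j\ge1 .
\]
Put $p_j:=qe_{n_j}+s_j(e_{n_j+1}-e_{n_j})$. Then $\|p_j\|\le3q$ and, by (\ref{tri}),
\begin{equation}\label{p}
\la p_j,e_n^*\ra=\begin{cases}q&\text{if }n<n_j,\\ s_j&\text{if }n=n_j,\\ 0&\text{if }n>n_j.\end{cases}
\end{equation}
Since $D$ is dense, there are $r_j\to0$ in $X$ with $\|r_j\|\le q$, $K\|r_j\|\sup_n\|e_n^*\|\le q$ and $y_j+p_j+r_j\in D$. Define
\[
b_j=(v_j,v_j^*):=(y_j+p_j+r_j,\ y_j^*-Ke_{n_j}^*),\qquad M':=M\cup\{b_j\mid j\ge1\}.
\]
Note that $\|v_j-y_j\|\le4q$. The set $M'$ is bounded. Its domain is admissible, as one sees from (\ref{p}) by letting $n\to\infty$ in $I'$. Assertion (i) holds because $\la e_{n_j+1},v_j^*\ra\le\Lambda-K$.

We first compare the new points with each other. The numbers $t_{ij}:=K\la v_j,e_{n_i}^*\ra$ satisfy
\begin{equation}\label{t}
|t_{jj}-(m_j-\varepsilon)|\le2q\quad\forall j,\qquad t_{ij}\ge Kq-2q,\quad t_{ji}\ge-2q\quad\forall i<j .
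\end{equation}
Hence, for $i<j$,
\[
c(b_i-b_j)=\la v_i-v_j,y_i^*-y_j^*\ra+t_{ij}+t_{ji}-t_{ii}-t_{jj}\ge Kq-L\ge1 .
\]

Next, for an arbitrary $z=(x,x^*)\in Z$ we have
\[
c(z-b_j)=c(z-w_j)-\la v_j-y_j,x^*-y_j^*\ra+K\la x,e_{n_j}^*\ra-t_{jj},
\]
and so, by (\ref{t}),
\begin{equation}\label{key}
\big|\,c(z-b_j)-\big[c(z-w_j)-m_j+\varepsilon+K\la x,e_{n_j}^*\ra\big]\big|\le(4\|x^*\|+4\Lambda+2)\,q .
\end{equation}
If $z\in M$, then $c(z-w_j)\ge m_j$, $\|x^*\|\le R$ and $K\la x,e_{n_j}^*\ra\ge-q$. Thus (\ref{key}) and (\ref{q}) give $c(z-b_j)\ge\varepsilon/2$. This shows that $M'$ is a block.

Finally, let $z$ and $w$ be as in (ii), and pass to a subsequence along which $(w_j,\varphi_M(w_j))\to(w,\varphi_M(w))$ in $\Gamma$. Along it,
\[
c(z-w_j)-m_j=c(z)-z\cdot w_j+\varphi_M(w_j)\to c(z-w)-m_M(w),\qquad K\la x,e_{n_j}^*\ra\to0 .
\]
By (\ref{key}) and (\ref{q}), $b:=b_j$ satisfies (ii) for all large $j$ in this subsequence.\hfill$\square$

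\begin{theorem}\label{t-count}
Let $X$ be a separable non-reflexive Banach space and let $D\subset X$ be countable and dense. Then there is a single-valued monotone operator $M$ with $\dom M=D$ such that:

(i) if $z=(x,x^*)\in Z$ is monotonically related to $M\cap(V\times X^*)$ for some neighborhood $V$ of $x$, then $z\in M$;

(ii) every bounded subset of $M$ is uniformly discrete.

\noindent In particular, $M$ is maximal monotone, of type (FPV), and has a countable graph. Moreover, $M$ can be chosen to contain any given finite set $F\subset D\times X^*$ with $c(a-b)>0$ for all distinct $a,b\in F$.
\end{theorem}

Proof. We may assume that $F\ne\emptyset$. Let $(h_i)$ be dense in $U_X$ and put
\[
E_l:=\conv\big(\{e_k\mid k\ge1\}\cup\{\pm h_1,\dots,\pm h_l\}\big),
\]
so that $0\in E_l\subset U_X$. We construct blocks $F=:M_1\subset M_2\subset\cdots$. Suppose that $M_l$ is given, with constants $R_l\ge l$, $\kappa_l$ and $H_l=4R_l/\kappa_l$. Apply Proposition \ref{p-imit} to $M_l$ with
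\[
C_l:=\conv(\dom M_l)+E_l,\qquad\Lambda:=6R_l,\qquad T:=l,\qquad\varepsilon_l:=(20\,l\,H_l^2R_l^2)^{-1}.
\]
If $d_l$ is not in the domain of the resulting block, adjoin it by Lemma \ref{l-point}(ii) with $T=l$. This defines $M_{l+1}$. The operator $M:=\bigcup_lM_l$ is monotone and single-valued, $\dom M=D$, and
\begin{equation}\label{level}
\inf_k\la e_k,v^*\ra\le-l\qquad\forall l\geq1,\ \forall(v,v^*)\in M\setminus M_l .
\end{equation}
Hence every bounded subset of $M$ lies in one of the blocks, which proves (ii).

To prove (i), let $z=(x,x^*)$ and $r\in(0,1)$ be such that $c(z-b)\ge0$ for all $b=(v,v^*)\in M$ with $\|v-x\|\le3r$. Consider any $l$ so large that
\[
l\ge\|x^*\|,\qquad l\ge1/r,\qquad d(x,\dom M_l)\le r,
\]
and write $R,\kappa,H,\varepsilon$ for $R_l,\kappa_l,H_l,\varepsilon_l$. Since $\varepsilon\le r$ and $\|x^*\|\le R$, Proposition \ref{p-imit}(ii) yields
\begin{equation}\label{test}
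m_{M_l}(w)-c(z-w)\le3R\varepsilon\qquad\forall w=(y,y^*)\in C_l\times6RU_{X^*}\ \text{ with }\|y-x\|\le2r .
\end{equation}

We use (\ref{test}) first to locate $x$. Let $t:=d(x,\conv(\dom M_l))\le r$. Take $y\in\conv(\dom M_l)$ with $\|x-y\|\le t+\varepsilon$, and $h^*\in U_{X^*}$ with $\la x-u,h^*\ra\ge t$ for all $u\in\dom M_l$. Let $w_0=(y,y^*)$ be given by Lemma \ref{l-point}(i) for $M_l$, and set $w:=(y,y^*+4Rh^*)$. For every $a=(u,u^*)\in M_l$,
\begin{align*}
c(w-a)-c(z-w)&=c(w_0-a)-c(z-w_0)+4R\la x-u,h^*\ra\\
&\ge H^{-1}d(y,\dom M_l)-3R(t+\varepsilon)+4Rt .
\end{align*}
From (\ref{test}) we get $H^{-1}d(y,\dom M_l)+Rt\le6R\varepsilon$, whence $d(x,\dom M_l)\le7HR\varepsilon$. So there is $a_l=(u_l,u_l^*)\in M_l$ with
\begin{equation}\label{near}
\|x-u_l\|\le8HR\varepsilon\le1/l\le r .
\end{equation}

Now we locate $x^*$. For $e\in E_l$ let $w:=(u_l+rH^{-1}e,\,u_l^*)$. Then $c(w-a_l)=0$, while $c(w-a)\ge\kappa-2R/H>0$ for all other $a\in M_l$. Thus $m_{M_l}(w)=0$, and (\ref{test}) together with (\ref{near}) gives
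\[
rH^{-1}\la e,x^*-u_l^*\ra\le3R\varepsilon+\la x-u_l,x^*-u_l^*\ra\le19HR^2\varepsilon .
\]
Consequently,
\begin{equation}\label{near*}
\la e,x^*-u_l^*\ra\le1/(rl)\le1\qquad\forall e\in E_l .
\end{equation}

Fix an integer $l_0>\|x^*\|+1$. Taking $e=e_k$ in (\ref{near*}) we find $\inf_k\la e_k,u_l^*\ra>-l_0$. By (\ref{level}), all the points $a_l$ lie in the same block $M_{l_0}$. This block is single-valued with uniformly discrete domain, and $u_l\to x$ by (\ref{near}). Hence $a_l$ is eventually equal to a fixed point $(x,u^*)\in M$. Taking $e=\pm h_i$ in (\ref{near*}) and letting $l\to\infty$, we obtain $\la h_i,x^*-u^*\ra=0$ for every $i$. Therefore $z=(x,u^*)\in M$.\hfill$\square$

\section{The sum rule for operators of type (FPV)}

From now on $X$ is an arbitrary Banach space. We use two known results. If $M$ is of type (FPV), then $\cl(\dom M)$ is convex \cite[Theorem 44.2]{S08}. If $N$ is maximal monotone and $\inte(\dom N)\ne\emptyset$, then $\cl(\dom N)$ is convex, its interior is $\inte(\dom N)$, and $N$ is locally bounded on this interior \cite{R69}.

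\begin{lemma}\label{l-fpv}
Let $M$ be of type (FPV).

(i) For every $x\in\cl(\dom M)$ there are $(u_n,u_n^*)\in M$ with $u_n\to x$ and $\la u_n-x,u_n^*\ra\le0$.

(ii) Let $V$ be an open convex set which meets $\dom M$, and let $x\in V$. If $\la u-x,u^*\ra$ is bounded below for $(u,u^*)\in M\cap(V\times X^*)$, then $x\in\cl(\dom M)$.
\end{lemma}

Proof. (i) For $x\in\dom M$ take a constant sequence. Otherwise $(x,0)\notin M$, and we apply the definition of type (FPV) to the open balls of center $x$ and radius $1/n$.

(ii) If not, there is $h^*\in X^*$ with $\la x-u,h^*\ra\ge1$ for all $u\in\dom M$. For large $\lambda$ the point $(x,\lambda h^*)$ is monotonically related to $M\cap(V\times X^*)$. Hence $x\in\dom M$, a contradiction.\hfill$\square$

\medskip

By a \emph{convex body} we mean a closed convex set with nonempty interior, bounded or not. We say that $S\subset X$ \emph{jumps over the boundary} of the convex body $C$ if some open ball meets both $S\cap\inte C$ and $S\setminus C$ but does not meet $S\cap\bd C$. This cannot happen when the intersections of $S$ with open balls are connected.

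The following result contains the cases, recalled in the Introduction, in which $\dom N=X$ or $\dom M$ is convex. As in \cite{V10,Yao,BY}, we argue along the segment joining a monotonically related point to a point given by (\ref{cq}).

\begin{theorem}\label{t-sum}
Let $M$ be of type (FPV), let $N$ be maximal monotone, and assume (\ref{cq}). If $\dom M$ does not jump over the boundary of $\cl(\dom N)$, then $M+N$ is maximal monotone.
\end{theorem}

Proof. Set $A:=\cl(\dom M)$ and $C:=\cl(\dom N)$. Let $z=(x,x^*)$ be monotonically related to $M+N$. After translating the graph of $M$ by $-z$ and that of $N$ by $-(x,0)$, we have $z=0$, that is,
\begin{equation}\label{rel}
\la u,u^*+v^*\ra\ge0\qquad\forall(u,u^*)\in M,\ (u,v^*)\in N .
\end{equation}
Fix $(u_0,u_0^*)\in M$ and $\delta,L>0$ such that $N$ has nonempty values, contained in $LU_{X^*}$, on $u_0+2\delta U_X$. Let $W$ be the open ball of center $u_0$ and radius $\delta$. Consider $t\in(0,1]$ and $(v,v^*)\in N$ with $v\in tW$. The monotonicity of $N$ between $v$ and the points $t^{-1}v+\delta h$, $h\in U_X$, gives
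\begin{equation}\label{est}
(t^{-1}-1)\la v,v^*\ra+\delta\|v^*\|\le L(\|u_0\|+2\delta).
\end{equation}
In particular, $c$ is bounded above on $N\cap(tW\times X^*)$.

\smallskip
\emph{Step 1: $0\in A\cap C$.} Let $t:=\min\{s\in[0,1]\mid su_0\in A\cap C\}$ and suppose that $t>0$. The open ball $V:=tW$ meets $\dom M$, since its center belongs to $A$.

We claim that $V\cap\dom M\not\subset\dom N$. Assume the contrary. By (\ref{rel}), $\la u,u^*\ra$ is then bounded below on $M\cap(V\times X^*)$. The same is true of $\la u-u_0,u^*\ra\ge\la u-u_0,u_0^*\ra$, and hence of $\la u-su_0,u^*\ra$ for $s\in[0,1]$. Choose $s\in(0,t)$ with $su_0\in V$. Lemma \ref{l-fpv}(ii) gives $su_0\in V\cap A$, and $V\cap A\subset C$ by our assumption. This contradicts the minimality of $t$ and proves the claim.

Since $W\subset\dom N$, the claim implies that $t<1$. For $s\in(t,1]$ we have $su_0\in A\cap\inte C$, so $V$ meets $\dom M\cap\inte C$. By the claim, $V$ also meets $\dom M\setminus\inte C$. As there is no jump, we find $(u_1,u_1^*)\in M$ with $u_1\in V\cap\bd C$.

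Suppose first that $u_1\in\dom N$. The convex body $C$ has a nonzero normal $h^*$ at $u_1$, and $N(u_1)+\mathbb R_+h^*\subset N(u_1)$ by maximality. By (\ref{est}), $\la u_1,v^*\ra$ is not bounded below for $v^*\in N(u_1)$. This contradicts (\ref{rel}).

Suppose now that $u_1\notin\dom N$. Fix $\tau\in(t,1)$. For $s\in(0,1)$ the point $x_s:=(1-s)u_1+s\tau u_0$ lies in $A\cap\inte C$. By Lemma \ref{l-fpv}(i) there is $(y_s,y_s^*)\in M$ with
\[
y_s\in\inte C,\qquad\|y_s-x_s\|\le s,\qquad\la y_s-x_s,y_s^*\ra\le0 .
\]
Since $y_s-x_s=(1-s)(y_s-u_1)+s\tau(y_s-u_0)+s(1-\tau)y_s$, the monotonicity of $M$ yields
\[
s(1-\tau)\la y_s,y_s^*\ra\le(1-s)\la u_1-y_s,u_1^*\ra+s\tau\la u_0-y_s,u_0^*\ra .
\]
The right-hand side is $O(s)$, so $\la y_s,y_s^*\ra$ is bounded above. Pick $v_s^*\in N(y_s)$. Then $\|v_s^*\|\to\infty$ as $s\to0$. Indeed, a weak$^*$ cluster point $v^*$ of a bounded sequence $(v_{s_n}^*)$ with $s_n\to0$ would make $(u_1,v^*)$ monotonically related to $N$. Since $y_s\in V$ for small $s$, (\ref{est}) shows that $\la y_s,v_s^*\ra\to-\infty$. This again contradicts (\ref{rel}). Hence $t=0$.

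\smallskip
\emph{Step 2: $0\in(M+N)(0)$.} In $X\times\mathbb R$ consider the convex sets
\begin{align*}
P&:=\conv\{(u,\rho)\mid\rho\ge\la u,u^*\ra\text{ for some }u^*\in M(u)\},\\
Q&:=\conv\{(v,\rho)\mid\rho\le-\la v,v^*\ra\text{ for some }v^*\in N(v)\}.
\end{align*}
Let $(y,\rho)\in P$ and $(y,\sigma)\in Q$ with $y\in\inte C$. We show that $\rho\ge\sigma$. Averaging the monotonicity inequalities over the convex combinations which represent these two points, we obtain $p^*,q^*\in X^*$ such that
\[
\la u-y,u^*\ra\ge\la u,p^*\ra-\rho\quad\forall(u,u^*)\in M,\qquad
\la v-y,v^*\ra\ge\la v,q^*\ra+\sigma\quad\forall(v,v^*)\in N .
\]
For $s\in(0,1)$, Step 1 gives $sy\in A\cap\inte C$. Take $(u_n,u_n^*)\in M$ as in Lemma \ref{l-fpv}(i) for the point $sy$. For large $n$ there are $v_n^*\in N(u_n)$, and they are bounded. By (\ref{rel}),
\begin{align*}
\la u_n-sy,u_n^*+v_n^*\ra&=(1-s)\la u_n,u_n^*+v_n^*\ra+s\la u_n-y,u_n^*+v_n^*\ra\\
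&\ge s\big(\la u_n,p^*+q^*\ra-\rho+\sigma\big).
\end{align*}
The upper limit of the left-hand side is at most $0$. Hence $\rho-\sigma\ge s\la y,p^*+q^*\ra$, and letting $s\to0$ we get $\rho\ge\sigma$.

It follows that $P\cap\inte Q=\emptyset$. Moreover, $Q\supset W\times(-\infty,-L(\|u_0\|+\delta)]$. So $P$ and $Q$ are separated by a closed hyperplane, which is not vertical because $u_0\in W\cap\dom M$. This means that there are $h^*\in X^*$ and $\alpha\in\mathbb R$ with
\[
\la u,u^*-h^*\ra\ge\alpha\quad\forall(u,u^*)\in M,\qquad\la v,v^*+h^*\ra\ge-\alpha\quad\forall(v,v^*)\in N .
\]
Since $m_M\le0$ and $m_N\le0$, we have $\alpha=0$. By maximality, $h^*\in M(0)$ and $-h^*\in N(0)$.\hfill$\square$

\medskip

We can now describe the operators for which Rockafellar's conjecture holds.

\begin{theorem}\label{t-char}
For a maximal monotone operator $M$ on a Banach space $X$ the following are equivalent:

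(i) $M+N$ is maximal monotone for every maximal monotone $N$ satisfying (\ref{cq});

(ii) $M+\partial\iota_C$ is maximal monotone for every convex body $C$ whose interior meets $\dom M$;

(iii) $M$ is of type (FPV) and $\dom M$ does not jump over the boundary of any convex body.
\end{theorem}

Proof. The implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(i) follows from Theorem \ref{t-sum}. Assume (ii).

Let $V$ be open and convex, let $u_0\in V\cap\dom M$, and let $(x,x^*)\in V\times X^*$ be monotonically related to $M\cap(V\times X^*)$. For small $\delta>0$ the convex body $C:=[x,u_0]+\delta U_X$ lies in $V$, and $(x,x^*)$ is monotonically related to $M+\partial\iota_C$. Thus $x^*\in M(x)+\partial\iota_C(x)=M(x)$, and $M$ is of type (FPV).

Suppose that $C$ is a convex body and that an open ball $V$ contains points $u_0\in\dom M\cap\inte C$ and $u_1\in\dom M\setminus C$, but no point of $\dom M\cap\bd C$. Let $B\subset V$ be a closed ball with $u_0,u_1\in\inte B$. Every point of $\dom M\cap B\cap C$ is interior to $C$, and so $M+\partial\iota_{B\cap C}$ is contained in the monotone operator $M+\partial\iota_B$. The inclusion is strict because of $u_1$. Since $u_0\in\inte(B\cap C)$, this contradicts (ii).\hfill$\square$

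\begin{remark}
The equivalence of (i) and (ii) is due to Verona and Verona \cite{VV}, and the fact that (ii) implies type (FPV) is classical \cite[Theorem 26.1]{S98}. The new assertion is the equivalence with (iii).
\end{remark}

\section{Comparison with strongly-representable operators and with the reflexive case}

In reflexive spaces both conditions in Theorem \ref{t-char}(iii) are automatic, by \cite{R70}. In all other spaces the second one does not follow from the first.

\begin{corollary}\label{c-fpv}
On every non-reflexive Banach space $X$ there is a maximal monotone operator $M$ of type (FPV), with countable domain, such that:

(i) $M+N$ is maximal monotone for every maximal monotone $N$ with $\dom N=X$;

(ii) $M+\partial\iota_C$ is not maximal monotone for some closed half-space $C$ whose interior meets $\dom M$;

(iii) for every $u\in\dom M$, the operator $M+\partial\iota_{u+rU_X}$ fails to be maximal monotone for all but countably many $r>0$.
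\end{corollary}

Proof. By the Eberlein--\v{S}mulian theorem, $X$ has a closed separable non-reflexive subspace $Y$. Let $M_0\subset Y\times Y^*$ be given by Theorem \ref{t-count}, with domain $D$, and consider the monotone operator
\[
M:=\{(y,x^*)\in Y\times X^*\mid(y,x^*|_Y)\in M_0\}.
\]
Let $V\subset X$ be an open set which meets $D$, and let $(x,x^*)\in V\times X^*$ be monotonically related to $M\cap(V\times X^*)$. The values of $M$ on $D$ are cosets of $Y^\perp$, so $x\in Y$. Theorem \ref{t-count}(i) then gives $(x,x^*|_Y)\in M_0$. Hence $M$ is maximal monotone and of type (FPV), and (i) follows from Theorem \ref{t-sum} (or from \cite{Yao}).

If $C$ is a convex body with $D\cap\bd C=\emptyset$ and $D\not\subset C$, then
\[
M+\partial\iota_C=M\cap(C\times X^*)\subsetneq M .
\]
This proves (iii), since $D$ is countable and unbounded. For (ii) take $C:=\{x\mid\la x,h^*\ra\le\alpha\}$, where $h^*\in X^*\setminus Y^\perp$ and $\alpha$ is outside the countable dense subset $h^*(D)$ of $\mathbb R$.\hfill$\square$

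\begin{corollary}\label{c-count}
A Banach space $X\ne\{0\}$ carries a maximal monotone operator with countable graph if and only if it is separable and non-reflexive.
\end{corollary}

Proof. Sufficiency is part of Theorem \ref{t-count}. Conversely, let $M$ be countable and maximal monotone. If some $h^*\ne0$ were constant on $\dom M$, maximality would give $M+\{0\}\times\mathbb Rh^*\subset M$ (sum of sets in $Z$), which is impossible. So the affine hull of $\dom M$ is dense. In particular, $X$ is separable and $\dom M$ has at least two points. Being countable, $\dom M$ jumps over the boundary of some half-space. By Theorem \ref{t-char} and Rockafellar's sum theorem, $X$ is not reflexive.\hfill$\square$

\begin{remark}
An operator is strongly-representable if it has the form $\{z\in Z\mid f(z)=c(z)\}$, where $f\geq c$ is proper, convex and lower semicontinuous, and $f^*$ majorizes the coupling of $X^*\times X^{**}$. By \cite{VZ}, such operators satisfy condition (ii) of Theorem \ref{t-char}, so their domains have no jumps. It is also shown in \cite{VZ} that they are of type (FPV), that their domains have convex closure, and that their sums with everywhere defined maximal monotone operators are maximal. The operator in Corollary \ref{c-fpv} has these three properties. Thus, even taken together, they do not imply the sum rule.
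\end{remark}

\begin{remark}
Gossez \cite{Gossez} found a coercive maximal monotone operator whose range is not dense. The range can even be countable. Give a separable non-reflexive space an equivalent G\^ateaux smooth norm, with duality mapping $F_X$, and take $M\ni(0,0)$ from Theorem \ref{t-count}. Then $M+F_X$ is maximal monotone by Theorem \ref{t-sum}, its graph is countable, and $c(x,x^*)\ge\|x\|^2$ on this graph.
\end{remark}

\begin{remark}
We do not know whether type (FPV) can be omitted from Theorem \ref{t-char}(iii), even when $\dom M$ is convex.
\end{remark}

\end{document}
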